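\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Helical vortices with arbitrary core]{Concentrated helical vortices of the 3D incompressible Euler equations with arbitrary core and large swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rigidly rotating helical solutions of the 3D incompressible Euler equations, in a pipe or in the whole space, whose vorticity lies within distance $O(\ep)$ of a helix. First, we prove that every compactly supported columnar vortex with non-zero circulation is the limiting core of a family of smooth solutions of this kind. No sign, monotonicity or non-degeneracy condition is imposed. The axial velocity may have any size $o(\ep^{-3/2})$, and this restriction is necessary. Second, we prove a formula for the angular velocity, including the constant term and the correction due to torsion, which holds for every thin helical vortex whose rescaled vorticity is bounded in $L^p$, $p>2$. It shows that such a vortex follows the binormal curvature flow if and only if the kinetic energy of its axial flow is $o(|\ln\ep|)$. Finally, we show that the topology in which the cores converge is in general optimal in the scale of $W^{1,p}$ spaces.
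\end{abstract}

\maketitle
{\small\noindent{\bf Keywords:} Incompressible Euler equations; Helical symmetry; Swirl; Columnar vortices; Binormal curvature flow.}

\section{Introduction and main results}

This paper concerns thin helical vortex tubes in an ideal fluid which carry a jet along their core. We ask which cores and which jet strengths are possible, and how the tube then moves. The velocity $\mathbf v$ and the pressure $P$ satisfy the Euler equations
\begin{equation}\label{euler}
\begin{cases}
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\quad \nabla\cdot\mathbf v=0,&\text{in }\Omega\times\R,\\
\mathbf v\cdot\mathbf n=0,&\text{on }\partial\Omega\times\R.
\end{cases}
\end{equation}
Here $\Omega=D\times\R$, and $D=B_R\subseteq\R^2$ is the disc of radius $R\in(0,\infty]$ centered at the origin. Throughout we fix a pitch $h>0$, a radius $r_*\in(0,R)$, a circulation $\kappa\ne0$ and an exponent $p\in(2,\infty)$. Negative pitch is obtained by the reflection $x_3\mapsto-x_3$.

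\subsection{Background}
Formally, a vortex tube of radius $\ep$ and circulation $\kappa$ moves by the binormal curvature flow $\partial_\tau\gamma=\frac{\kappa}{4\pi}\gamma'\times\gamma''$, where $\tau=|\ln\ep|t$ and primes denote derivatives in arc length. See \cite{JS} for the history of this law and a conditional justification. Up to reparametrization, one solution is the rotating helix
\begin{equation}\label{helix}
\gamma(\tau):\ z\mapsto\Big(r_*\cos\big(\tfrac zh+\alpha_*\tau\big),\,-r_*\sin\big(\tfrac zh+\alpha_*\tau\big),\,z\Big),\qquad \alpha_*=\frac{\kappa}{4\pi h\ell},
\end{equation}
where $\ell=\sqrt{h^2+r_*^2}$. The vortex filament problem for this curve asks for solutions of \eqref{euler} such that, in the sense of distributions,
\begin{equation}\label{fil}
(\nabla\times\mathbf v_\ep)(\cdot,|\ln\ep|^{-1}\tau)\to\kappa\,\delta_{\gamma(\tau)}\mathbf t_{\gamma(\tau)}\quad\text{as }\ep\to0,\ \text{ for every }\tau\in\R.
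\end{equation}

Let $\xi=(x_2,-x_1,h)$. A function or a vector field is \emph{helical} if it is invariant under the screw motions generated by $\xi$, and $\mathbf v\cdot\xi$ is called the \emph{helical swirl}. Solutions without swirl satisfying \eqref{fil} were first found by D\'avila, del Pino, Musso and Wei \cite{DDMW}. Solutions with compact cross-section were then obtained in pipes \cite{CW,CW2} and in $\R^3$, as patches in \cite{CLQW} and as smooth flows in \cite{AM,AMY}. For the initial value problem without swirl we refer to \cite{DLM,ET,GZ}.

Our starting point is the work of Qin and Wan \cite{QW}. They reduced the helical Euler equations with swirl to a planar system, and by a variational method they constructed helical vortices with non-zero swirl in a pipe which satisfy \eqref{fil}. Their cores belong to a specific two-parameter family, the vorticity is discontinuous, and the swirl has size $\ep^{-1}$. They also indicate, without proof, extensions to power nonlinearities and to $\R^3$. More recently, Peralta-Salas and Wan \cite{PW} constructed piecewise smooth stationary flows with swirl supported near a helix; a flow supported in a tube has no circulation around it. Helical equilibria with axial flow are studied numerically in \cite{XDR}. For vortex rings, thin swirl-free rings with general cores go back to Fraenkel \cite{Fr}, and rings with swirl are constructed in \cite{CZ,RS,Tur}.

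The fluid mechanics literature takes much more for granted. Moore and Saffman \cite{MS} and Fukumoto and Miyazaki \cite{FM} start from a straight vortex with general azimuthal and axial velocity profiles, bend it, and compute its speed by formal asymptotics. They find that the axial flow lowers the effective tension of the filament and, at the next order, couples to its torsion. As far as we know, neither the existence of helical vortices with general cores nor a law of this type for them has been proved. We prove both, and we determine the range of swirl in which they hold.

\subsection{Helical vortices and their cores}
We identify a helical function with its restriction to the plane $x_3=0$, where we use polar coordinates $(r,\theta)$. Put
\[
s=|\xi|^2=h^2+r^2,\qquad b=\frac{\sqrt s}{h},\qquad b_*=\frac{\ell}{h},\qquad \sigma=\frac{r_*}{b_*},
\]
\[
\LL\Phi=-\frac1r\partial_r\Big(\frac r{b^2}\partial_r\Phi\Big)-\frac1{r^2}\partial_\theta^2\Phi .
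\]
This is the operator $\LL_K$ of \cite{QW} in polar coordinates. Let $\GG$ be its Green operator, with kernel $G$; see Section \ref{green}. To compactly supported functions $\zeta\in L^p(D)$ and $V\in W^{1,p}(D)$ we associate the helical field
\begin{equation}\label{field}
\mathbf V=\frac{h\nabla\Phi\times\xi+V\xi}{s},\qquad \Phi=\GG\zeta .
\end{equation}
Its swirl is $V$, and its part orthogonal to $\xi$ has curl $\zeta\xi/h$.

Near the point $(r_*,0)$ we use the coordinates
\begin{equation}\label{coord}
X_1=\sigma\int_{r_*}^r\frac{b(r')}{r'}\,dr',\qquad X_2=\sigma\theta,\qquad\text{so that}\quad dx=J\,dX,\quad J=\frac{r^2}{\sigma^2b}.
\end{equation}
To first order these are Cartesian coordinates in the plane normal to the helix. For small $\ep$ let $T_\ep=\{|X|\le2\ep\}$. We call $(\zeta,V,\alpha)$ an \emph{$\ep$-vortex} if
\begin{itemize}
\item $\zeta\in L^p(D)$ and $V\in W^{1,p}(D)$ are supported in $T_\ep$;
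\item $\int\zeta\,dx=\kappa$ and $\int X\zeta\,dx=0$;
\item $\mathbf v(x,t)=\mathbf V(x+h\alpha t\,e_3)$ solves \eqref{euler} with a helical pressure.
\end{itemize}
The second condition fixes the circulation and places the center of vorticity on $\gamma(0)$. By helical symmetry, the translation in the third condition is the same as a clockwise rotation about the $x_3$-axis with angular velocity $\alpha$. The \emph{core} of an $\ep$-vortex is the pair
\begin{equation}\label{core}
\omega_\ep(y)=\ep^2(J\zeta)\big|_{X=\ep y},\qquad w_\ep(y)=\frac\ep\ell\,V\big|_{X=\ep y},
\end{equation}
extended by zero to $\R^2$. It describes the rescaled axial vorticity and axial velocity.

A \emph{columnar vortex} is a pair of radial functions $\omega\in L^p(\R^2)$ and $w\in W^{1,p}(\R^2)$, supported in $\overline{B_1}$, with $\int\omega=\kappa$. It represents the straight steady flow with axial velocity $w$ and azimuthal velocity
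\[
v(\rho)=\frac1{2\pi\rho}\int_{B_\rho}\omega\,dy,\qquad\rho=|y|.
\]

\subsection{Helical vortices with prescribed core and their law of motion}
Our first result says that every columnar vortex can be bent into a helix.

\begin{theorem}\label{thm1}
Let $(\omega,w)$ be any columnar vortex, and let $\lambda_\ep>0$ satisfy $\ep\lambda_\ep^2\to0$ as $\ep\to0$. Then for all small $\ep$ there is an $\ep$-vortex of class $C^\infty$ such that
\begin{equation}\label{conv}
\omega_\ep\to\omega\ \text{ in }L^p(\R^2),\qquad \lambda_\ep^{-1}w_\ep\to w\ \text{ in }W^{1,p}(\R^2),
\end{equation}
and the core is supported in $\{|y|\le1+o(1)\}$.

Conversely, let $w\not\equiv0$, and suppose that a family of $\ep$-vortices satisfies \eqref{conv} for some numbers $\lambda_\ep>0$. Then:
\begin{enumerate}
\item $\ep\lambda_\ep^2\to0$;
\item the family satisfies \eqref{fil} if and only if $\lambda_\ep^2=o(|\ln\ep|)$.
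\end{enumerate}
\end{theorem}

The functions $\omega$, $w$ and even $v$ may change sign, or vanish on intervals. The swirl has size $\lambda_\ep/\ep$, so the regime of \cite{QW} is $\lambda_\ep=1$.

Our second result is a law of motion which needs no information on the shape of the core. For an $\ep$-vortex set
\[
M=\int w_\ep^2\,dy,\qquad Q=\ep\int w_\ep\,dy,\qquad
E=\frac1{\kappa^2}\iint\omega_\ep(y)\omega_\ep(y')\ln\frac1{|y-y'|}\,dy\,dy'.
\]
To leading order, $M/2$ is the kinetic energy of the jet per unit length and $Q$ is its volume flux. The global geometry enters through the constant
\begin{equation}\label{Cstar}
C_*=\ln\sigma+\frac{\ell^2}{r_*^2}-\frac12+\frac{2\pi h\ell}{r_*}\,\mathcal R'(r_*),
\end{equation}
where $\mathcal R(r)=\lim_{\theta\to0}\big(G(re^{i\theta},r)+\frac{b(r)}{2\pi}\ln|\theta|\big)$. A series for $\mathcal R$ is given in Remark \ref{series}.

\begin{theorem}\label{thm2}
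For each $\Lambda>0$ there are $\ep_0,C>0$ such that every $\ep$-vortex with $\ep<\ep_0$ and $\|\omega_\ep\|_{L^p}\le\Lambda$ satisfies $M\le C/\ep$ and
\begin{equation}\label{law}
\Big(\kappa+\frac{2hQ}{\ell^2}\Big)\alpha=\frac{\kappa^2}{4\pi h\ell}\Big(\ln\frac1\ep+E+C_*\Big)-\frac{M}{h\ell}+\mathcal E,\qquad|\mathcal E|\le C\ep(1+M).
\end{equation}
Moreover, for a family of such vortices the following hold as $\ep\to0$:
\begin{enumerate}
\item The convergence \eqref{fil} holds if and only if $M=o(|\ln\ep|)$.
\item If \eqref{conv} holds for a columnar vortex and $\ep\lambda_\ep^2\to0$, then
\[
\mathcal E=-\frac{4\ep\lambda_\ep}{\ell^3}\int|y|\,v\,w\,dy+o\big(\ep(1+\lambda_\ep^2)\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Formula \eqref{law} is a rigorous law, for helices, of the kind derived formally in \cite{MS,FM}. The number $h/\ell^2$ is the absolute value of the torsion. For bounded $M$ the term containing $Q$ is in general of order $\ep|\ln\ep|$, hence larger than the error. If $M/|\ln\ep|\to\beta$, then $\alpha/|\ln\ep|\to(1-4\pi\beta/\kappa^2)\alpha_*$. Thus a strong jet slows the filament down and eventually reverses its motion.
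\end{remark}

For smooth cores without stagnation circles the convergence is smooth and has a rate, and swirl of the critical size $\ep^{-3/2}$ is allowed.

\begin{theorem}\label{thm3}
Let $(\omega,w)$ be a $C^\infty$ columnar vortex with $\omega(0)\neq0$ and $v(\rho)\ne0$ for all $\rho>0$. There are $\delta_0>0$ and constants $C_k$ such that, whenever $0<\ep<1/3$, $\lambda\ge0$ and
\[
\delta:=\ep\big(|\ln\ep|+\lambda^2\big)\le\delta_0,
\]
there is a $C^\infty$ $\ep$-vortex whose core is supported in $\{|y|\le1+C_0\delta\}$ and satisfies
\[
\|\omega_\ep-\omega\|_{C^k}\le C_k\delta,\qquad\|w_\ep-\lambda w\|_{C^k}\le C_k\lambda\delta\qquad\text{for all }k\ge0 .
\]
\end{theorem}

Taking $w\not\equiv0$ and $\ep\lambda^2$ equal to a small constant shows that the order of the bound $M\le C/\ep$ in Theorem \ref{thm2} is attained.

Our last result explains the setting of Theorem \ref{thm1}. For vorticity of one sign radial symmetry is forced, and $W^{1,p}$ cannot be replaced by $W^{1,\infty}$.

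\begin{theorem}\label{thm4}
Consider $\ep$-vortices along a sequence $\ep\to0$.
\begin{enumerate}
\item Suppose that $\ep M\to0$, that $\omega_\ep\rightharpoonup\omega$ in $L^p$, and that $\kappa\omega\ge0$. Then $\omega$ is radial. If also $\lambda_\ep^{-1}w_\ep\rightharpoonup w$ in $W^{1,p}$, then $w$ is radial on the set where $v\neq0$.
\item Let $(\omega,w)$ be a smooth columnar vortex such that $v$ has a simple zero at some $\rho_0>0$ with $w'(\rho_0)\ne0$. If $\omega_\ep\to\omega$ in $L^p$ and $w_\ep\to w$ in $W^{1,\infty}$, then
\begin{equation}\label{obst}
\int_{B_{\rho_0}}v^2\,dy=2\int_{B_{\rho_0}}\big(w^2-w(\rho_0)^2\big)\,dy .
\end{equation}
In particular, such convergence is impossible for at least one of $(\omega,w)$ and $(\omega,2w)$.
\end{enumerate}
\end{theorem}

We do not classify non-radial limiting cores whose vorticity changes sign, and we do not address uniqueness or stability.

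The ideas of the proofs are as follows. Theorem \ref{thm2} comes from an exact identity of Pohozaev type, which expresses the balance of forces used in \cite{MS}. We choose a multiplier which preserves area, so that the unknown Bernoulli function drops out. It is also conformal at the center of the tube, so that the anisotropy of the core drops out.

For existence we use a contraction argument on the rescaled core, in the tradition of \cite{Fr}, with $\alpha$ as one of the unknowns. When $v$ changes sign, $\omega$ and $w$ need not be functions of the stream function. We then flatten them near the zeros of $v$ and use a different nonlinearity on each annulus between two zeros. A similar way of joining vorticity laws along a plateau is used for planar flows in \cite{EF} and in work cited there. A possible radial kernel is removed by one extra parameter. All resonances in higher Fourier modes are removed together by adding a weak annular flow outside the core.

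Section 2 contains the reduced equations and the facts about Green's function that we need. Theorem \ref{thm2} is proved in Section 3, Theorems \ref{thm1} and \ref{thm3} in Section 4, and Theorem \ref{thm4} in Section 5.

\section{Reduced equations for rotating helical vortices}

\subsection{The planar system}
The next lemma is a form of the reduction in \cite{QW} which does not presuppose a functional relation between the unknowns. We write $d$ for the differential of functions on $D$ and set
\[
\psi=\Phi-\frac\alpha2r^2,\qquad \widetilde V=V+h^2\alpha,\qquad q=\zeta-\frac{2h^2V}{s^2}.
\]

\begin{lemma}\label{reduce}
The field \eqref{field} is divergence-free and tangent to $\partial\Omega$, and
\begin{equation}\label{curl}
\mathbf W:=\nabla\times\mathbf V=\frac\zeta h\,\xi+\nabla\times\frac{V\xi}s=\frac qh\,\xi+\frac{\nabla V\times\xi}{s}.
\end{equation}
The field $\mathbf V(x+h\alpha te_3)$ solves \eqref{euler} with a helical pressure if and only if there is $H\in W^{1,p}_{loc}(D)$ such that
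\begin{equation}\label{system}
d\psi\wedge dV=0,\qquad q\,d\psi=\frac{\widetilde V}{s}\,dV-dH\qquad\text{a.e. in }D.
\end{equation}
\end{lemma}

\begin{proof}
Gradients of helical functions are orthogonal to $\xi$. Also $\nabla\cdot\xi=0$ and $\nabla\times(\xi/s)=-2h\xi/s^2$. Hence $\nabla\cdot\mathbf V=0$. If $R<\infty$, then on $\partial\Omega$ the vector $\nabla\Phi$ is normal and $\xi$ is tangent, so $\mathbf V$ is tangent.

A helical field $\mathbf A$ commutes with $\xi$, so $\nabla\times(\mathbf A\times\xi)=-(\nabla\cdot\mathbf A)\xi$. On helical functions $\partial_{x_3}=h^{-1}\partial_\theta$, which gives $-h^2\nabla\cdot(\nabla\Phi/s)=\LL\Phi=\zeta$. This proves \eqref{curl}.

Put $\mathbf U=\mathbf V+h\alpha e_3$. Since $se_3=h\xi-\nabla(r^2/2)\times\xi$, we have $\mathbf U=(h\nabla\psi\times\xi+\widetilde V\xi)/s$. The translating field solves \eqref{euler} exactly when $\mathbf U\times\mathbf W=\nabla H$, where $H=P+|\mathbf U|^2/2$. By \eqref{curl},
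\[
\mathbf U\times\mathbf W=\frac{\widetilde V}s\nabla V-q\nabla\psi+\frac h{s^2}\big(\xi\cdot(\nabla\psi\times\nabla V)\big)\xi .
\]
The vector $\nabla\psi\times\nabla V$ is parallel to $\xi$, and its third component is the planar Jacobian of $(\psi,V)$. Separating the components parallel and orthogonal to $\xi$ gives \eqref{system}.
\end{proof}

For an $\ep$-vortex, $H$ is constant on the connected set $D\setminus T_\ep$. We normalize this constant to be zero.

\subsection{Green's function of $\LL$}\label{green}
If $R<\infty$, then $\GG$ is the inverse of $\LL$ with zero Dirichlet data. If $R=\infty$, we set $\GG\zeta=\bar\Phi+\Phi^\sharp$, where
\[
\bar\Phi(x)=\int g_0\big(\max\{|x|,|x'|\}\big)\zeta(x')\,dx',\qquad g_0(r)=-\frac1{2\pi}\Big(\ln r+\frac{r^2}{2h^2}\Big),
\]
solves the equation for the angular mean of $\zeta$. The function $\Phi^\sharp$ solves the equation for the remainder. It is given by the Lax--Milgram theorem in the space of functions with zero angular mean, with squared norm
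\[
\int\big(b^{-2}\phi_r^2+r^{-2}\phi_\theta^2\big)\,dx\ \ge\ \int r^{-2}\phi^2\,dx .
\]
The integrand on the left is $|h\nabla\phi\times\xi/s|^2$. Thus the velocity generated by $\Phi^\sharp$ is square integrable over a period and harmonic for large $r$, so it tends to zero as $r\to\infty$. The velocity generated by $\bar\Phi$ tends to $(2\pi h)^{-1}(\int\zeta)\,e_3$. In particular $\mathbf V$ is bounded.

In both cases $\GG$ is symmetric, commutes with rotations and with $\theta\mapsto-\theta$, and satisfies $\GG\LL\phi=\phi$ for compactly supported $\phi\in H^2$. In the coordinates \eqref{coord},
\begin{equation}\label{conformal}
J\LL\Phi=-\dv_X\big(b^{-1}\nabla_X\Phi\big),\qquad J(0)=b_*,\qquad \frac{dr}{dX_1}(0)=1 .
\end{equation}
We need the following local description of $G$; compare the decomposition in \cite{CW2}.

\begin{lemma}\label{kernel}
For $X,X'$ near $0$,
\begin{equation}\label{AS}
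G(X,X')=A(X,X')\ln\frac1{|X-X'|}+S(X,X'),
\end{equation}
where $A$ and $S$ are smooth and symmetric, and
\[
A(X,X)=\frac{b(r)}{2\pi},\qquad S(X,X)=\mathcal R(r)+\frac{b(r)}{2\pi}\ln\sigma .
\]
\end{lemma}

\begin{proof}
The operator $L=-\dv_X(b^{-1}\nabla_X)$ has analytic coefficients. By Hadamard's construction \cite[Chapter 5]{Gar}, it has a local fundamental solution
\[
G_0=A\ln\frac1{|X-X'|}+A_1,
\]
with $A,A_1$ analytic in $(X,X')$ near $(0,0)$ and $A(X,X)=b/2\pi$. Let $\eta(X)$ be a cut-off function with small support which equals $1$ near $0$. For $X'$ close to $0$ we have $L(\eta G_0(\cdot,X'))=\delta_{X'}+e(\cdot,X')$, where $e$ is smooth in both variables and compactly supported in the first. Since $\GG\LL$ is the identity on compactly supported functions,
\[
G(\cdot,X')=\eta G_0(\cdot,X')-\GG\big[e(\cdot,X')/J\big].
\]
The last term is smooth in both variables by interior elliptic estimates. This gives \eqref{AS}. As $G$ is symmetric, we may replace $A$ and $S$ by their symmetric parts. Taking $X-X'=(0,\sigma\theta)$ and letting $\theta\to0$ identifies $S(X,X)$, and shows that $\mathcal R$ is well defined and smooth near $r_*$.
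\end{proof}

\begin{remark}\label{series}
Separation of variables, as in Hardin \cite{Har}, gives
\[
\mathcal R(r)=\text{const}+g_0(r)-\sum_{n\ge1}\Big[\frac{r^2}{\pi h^2}I_n'\big(\tfrac{nr}h\big)\Big(K_n'\big(\tfrac{nr}h\big)-c_nI_n'\big(\tfrac{nr}h\big)\Big)+\frac{b(r)}{2\pi n}\Big].
\]
Here $I_n,K_n$ are the modified Bessel functions, $c_n=K_n'(nR/h)/I_n'(nR/h)$ for $R<\infty$, and $c_n=0$ for $R=\infty$. This formula is not used below. For $R=\infty$, the angular velocity in the frame where the fluid is at rest at infinity is $\alpha+\kappa/(2\pi h^2)$.
\end{remark}

\subsection{Rescaling}
For $f\in L^p(B_2)$ define
\begin{align*}
\KK_\ep f(y)&=\frac1{b_*}\int_{B_2}\big(G(\ep y,\ep y')-G(0,\ep y')\big)f(y')\,dy',\\
\KK_0f(y)&=\frac1{2\pi}\int_{B_2}\ln\frac{|y'|}{|y-y'|}\,f(y')\,dy'.
\end{align*}
Since $p>2$, the operator $\KK_0:L^p(B_2)\to C^1(\overline{B_2})$ is compact. By \eqref{AS}, the $y$-gradients of the two kernels differ by at most $C\ep(|\ln\ep|+|y-y'|^{-1})$. Both kernels vanish at $y=0$, so H\"older's inequality gives
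\begin{equation}\label{Kdiff}
\|(\KK_\ep-\KK_0)f\|_{C^1(\overline{B_2})}\le C\ep|\ln\ep|\,\|f\|_{L^p}.
\end{equation}
From now on, in formulas written in the variable $y$, the functions $r,s,b,J$ are evaluated at $X=\ep y$. The rescaled stream function $u_\ep(y)=b_*^{-1}(\psi(\ep y)-\psi(0))$ satisfies
\begin{equation}\label{uep}
u_\ep=\KK_\ep\omega_\ep-c\,d_\ep,\qquad c=\ep\sigma\alpha,\qquad d_\ep(y)=\frac{r^2-r_*^2}{2\ep r_*},
\end{equation}
and $d_\ep=y_1+O(\ep)$ in every $C^k(\overline{B_2})$. Given a limiting vorticity $\omega$, we write $\Psi=\KK_0\omega$. If $\omega$ is radial, then so is $\Psi$, and $\Psi'=-v$.

\section{Law of motion of concentrated helical vortices}

In this section $(\zeta,V,\alpha)$ is an $\ep$-vortex with $\|\omega_\ep\|_{L^p}\le\Lambda$. Constants depend only on $h,R,r_*,\kappa,p$ and $\Lambda$.

\subsection{An integral identity}
We let planar vector fields act on functions as derivations.

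\begin{lemma}\label{poho}
Let $Y$ be a smooth vector field near $T_\ep$ which is divergence-free with respect to $dx$, and let $m=Y(r^2/2)$.
\begin{itemize}
\item[(a)] If $g\in W^{1,p}(D)$ is supported in $T_\ep$ and $dg\wedge d\psi=0$, then $\int g\,Y\psi\,dx=0$.
\item[(b)] There holds
\begin{equation}\label{ident}
\int\zeta\,Y\psi\,dx=\int\frac{V^2m}{s^2}\,dx+2h^2\int\frac{V\,Y\Phi}{s^2}\,dx .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Near the topological disc $T_\ep$ the field $Y$ has a stream function $\Theta$, so that $Y\psi\,dx=d\psi\wedge d\Theta$. Integration by parts gives $\int g\,d\psi\wedge d\Theta=\int\Theta\,dg\wedge d\psi=0$. This is (a).

For (b), evaluate the second equation of \eqref{system} on $Y$ and integrate. Since $\int YH\,dx=0$ and $Y(1/s)=-2m/s^2$,
\[
\int q\,Y\psi\,dx=\int\frac1s\,Y\Big(\frac{V^2}2+h^2\alpha V\Big)dx=\int\frac{(V^2+2h^2\alpha V)\,m}{s^2}\,dx .
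\]
Now use $\zeta=q+2h^2V/s^2$ and $Y\Phi=Y\psi+\alpha m$.
\end{proof}

For the rest of this section we take
\begin{equation}\label{Y}
Y=a(X_1)\,\partial_{X_1}+a'(X_1)X_2\,\partial_{X_2},\qquad a=(b_*/J)^{1/2}.
\end{equation}
Then $\dv_X(JY)=J'a+2Ja'=0$, so Lemma \ref{poho} applies. In the coordinates $X$,
\begin{equation}\label{nu}
Y(0)=(1,0),\qquad DY(0)=\nu I,\qquad \nu=a'(0)=\frac{r_*}{2\ell^2}-\frac1{r_*},\qquad m(0)=r_* .
\end{equation}

\begin{lemma}\label{bound}
For small $\ep$ we have $\|\nabla\Phi\|_{L^\infty(T_\ep)}+|\alpha|\le C/\ep$. Consequently $\|u_\ep\|_{C^1(\overline{B_2})}\le C$.
\end{lemma}

\begin{proof}
The bound on $\nabla\Phi$ follows from \eqref{Kdiff}. Suppose that the continuous function $Y\psi$ has no zero in $T_\ep$. Lemma \ref{poho}(a) with $g=V^2$ gives $V=0$. Then $dH=-\zeta\,d\psi$, and the choice $g=H^2$ gives $H=0$. Hence $\zeta=0$, which contradicts $\kappa\neq0$. So $\alpha m=Y\Phi$ at some point of $T_\ep$, and $|\alpha|\le C/\ep$. The last claim follows from \eqref{uep}.
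\end{proof}

\subsection{The self-induction term}

\begin{lemma}\label{self}
There is a function $\mathcal D_1$, independent of $\ep$, such that
\[
\mathcal D_1(-y,-y')=-\mathcal D_1(y,y'),\qquad|\mathcal D_1(y,y')|\le C\big(1+\big|\ln|y-y'|\big|\big)\quad\text{on }B_2\times B_2,
\]
and
\[
\int\zeta\,Y\Phi\,dx=\frac{r_*\kappa^2}{4\pi h\ell}\Big(\ln\frac1\ep+E+C_*\Big)+\frac\ep2\iint\mathcal D_1\,\omega_\ep(y)\omega_\ep(y')\,dy\,dy'+O(\ep^2|\ln\ep|).
\]
\end{lemma}

\begin{proof}
Let $\widehat Y=Y(X)\cdot\nabla_X+Y(X')\cdot\nabla_{X'}$. By the symmetry of $G$, the integral equals $\frac12\iint(\widehat YG)(\ep y,\ep y')\,\omega_\ep(y)\omega_\ep(y')\,dy\,dy'$. By \eqref{AS},
\[
\widehat YG=(\widehat YA)\ln\frac1{|X-X'|}+\widehat YS-A\,\frac{(Y(X)-Y(X'))\cdot(X-X')}{|X-X'|^2}.
\]
The last quotient is $\int_0^1 e\cdot DY(X'+t(X-X'))\,e\,dt$, where $e=(X-X')/|X-X'|$. By \eqref{nu}, its value at $(\ep y,\ep y')$ is $\nu$, plus $\ep$ times a bounded odd function of $(y,y')$, plus $O(\ep^2)$. Since $b'(r_*)=r_*/(h\ell)$, Lemma \ref{kernel} gives $\widehat YA(0,0)=r_*/(2\pi h\ell)$ and
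\[
\widehat YS(0,0)-\nu A(0,0)=\mathcal R'(r_*)+\frac{r_*\ln\sigma}{2\pi h\ell}-\frac{\nu b_*}{2\pi}=\frac{r_*}{2\pi h\ell}\,C_* .
\]
Taylor's formula therefore yields
\begin{align*}
(\widehat YG)(\ep y,\ep y')={}&\frac{r_*}{2\pi h\ell}\Big(\ln\frac1{\ep|y-y'|}+C_*\Big)+\ep|\ln\ep|\,l(y,y')+\ep\mathcal D_1(y,y')\\
&+O\Big(\ep^2\big(|\ln\ep|+\big|\ln|y-y'|\big|\big)\Big),
\end{align*}
with $l$ linear and $\mathcal D_1$ as stated. The term containing $l$ integrates to zero because $\int y\,\omega_\ep\,dy=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By Lemma \ref{poho}(a), $\int V\,Y\psi\,dx=0$. Hence \eqref{ident} can be written as
\begin{equation}\label{exact}
\alpha\int\Big(\zeta+\frac{2h^2V}{s^2}\Big)m\,dx=\int\zeta\,Y\Phi\,dx-\int\frac{V^2m}{s^2}\,dx-2h^2\int\Big(\frac1{s^2}-\frac1{\ell^4}\Big)V\,Y\psi\,dx .
\end{equation}
We substitute $V=\ell w_\ep/\ep$ and $dx=\ep^2J\,dy$, and expand the coefficients at $X=0$. We use $\int y\,\omega_\ep=0$, $\|w_\ep\|_{L^1}\le C\sqrt M$, Lemma \ref{bound}, and $s^{-2}-\ell^{-4}=-4r_*\ell^{-6}\ep y_1+O(\ep^2)$. With a fixed constant $c_1$, we obtain
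\begin{align*}
\int\Big(\zeta+\frac{2h^2V}{s^2}\Big)m\,dx&=r_*\Big(\kappa+\frac{2hQ}{\ell^2}\Big)+O\big(\ep^2(1+\sqrt M)\big),\\
\int\frac{V^2m}{s^2}\,dx&=\frac{r_*M}{h\ell}+r_*c_1\ep\int y_1w_\ep^2\,dy+O(\ep^2M),\\
2h^2\int\Big(\frac1{s^2}-\frac1{\ell^4}\Big)V\,Y\psi\,dx&=-\frac{8r_*\ep}{\ell^3}\int y_1w_\ep\,\partial_1u_\ep\,dy+O(\ep^2\sqrt M).
\end{align*}
Divide \eqref{exact} by $r_*$ and apply Lemma \ref{self}. This gives the equation in \eqref{law} with
\begin{equation}\label{err}
\begin{split}
\mathcal E={}&\frac{\ep}{2r_*}\iint\mathcal D_1\,\omega_\ep\omega_\ep-c_1\ep\int y_1w_\ep^2+\frac{8\ep}{\ell^3}\int y_1w_\ep\,\partial_1u_\ep\\
&+O\Big(\ep^2\big(|\ln\ep|+M+|\alpha|(1+\sqrt M)\big)\Big).
\end{split}
\end{equation}
By Lemma \ref{bound}, $|\mathcal E|\le C\ep(1+M)$. Moreover $|E|\le C$, $|Q|\le C\ep\sqrt M$ and $|\alpha|\le C/\ep$. So \eqref{law} implies $M\le C(\ep^{-1}+\sqrt M+\ep M)$, and hence $M\le C/\ep$ for small $\ep$. In turn $Q=O(\sqrt\ep)$, and
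\begin{equation}\label{rough}
\big(1+O(\sqrt\ep)\big)\alpha=\alpha_*|\ln\ep|-\frac{M}{\kappa h\ell}+O(1).
\end{equation}
In particular,
\begin{equation}\label{equiv}
\ep\alpha\to0\iff\ep M\to0 .
\end{equation}
Combining this with \eqref{Kdiff}, \eqref{uep} and the compactness of $\KK_0$, we get
\begin{equation}\label{ulim}
\ep M\to0\ \text{ and }\ \omega_\ep\rightharpoonup\omega\text{ in }L^p\quad\Longrightarrow\quad u_\ep\to\Psi\ \text{ in }C^1(\overline{B_2}).
\end{equation}

We now prove (1). The measures $\zeta\,dx$ are bounded and converge to $\kappa\delta_{(r_*,0)}$, while $\|V\|_{L^1}\le C\ep\sqrt M\to0$. By the first expression in \eqref{curl}, $\mathbf W\to\kappa\delta_{\gamma(0)}\mathbf t_{\gamma(0)}$ as distributions, uniformly on $C^1$-bounded sets of test fields with a common compact support. At time $|\ln\ep|^{-1}\tau$ the vorticity is $\mathbf W$ rotated clockwise by the angle $\alpha\tau/|\ln\ep|$. Put $\beta_\ep=\alpha/|\ln\ep|-\alpha_*$. Then \eqref{fil} holds if and only if $e^{i\beta_\ep\tau}\to1$ for every $\tau$. This is equivalent to $\beta_\ep\to0$, as one sees by integrating over $\tau\in[0,1]$. By \eqref{rough}, it is equivalent to $M=o(|\ln\ep|)$.

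Under the assumptions of (2), we have $M=O(\lambda_\ep^2)$, $\ep\alpha\to0$ and $u_\ep\to\Psi$ in $C^1$. The limits $\omega$ and $w$ are even. So the first two integrals in \eqref{err} are $o(1)$ and $o(\lambda_\ep^2)$, and the last line is $o(\ep(1+\lambda_\ep^2))$. Finally,
\[
\lambda_\ep^{-1}\int y_1w_\ep\,\partial_1u_\ep\,dy\to\int y_1w\,\partial_1\Psi\,dy=-\frac12\int|y|\,v\,w\,dy .
\]
This proves (2). \qed

\section{Construction of helical vortices with a prescribed core}

\subsection{Admissible cores}
We call a columnar vortex \emph{admissible} if it is $C^\infty$, $\omega(0)\ne0$, the function $v$ has finitely many zeros $\rho_1<\dots<\rho_N$ in $(0,\infty)$, and $\omega$ and $w$ are constant near each $\rho_j$. The case $N=0$ is allowed. All zeros lie in $(0,1)$, because $v=\kappa/(2\pi\rho)$ for $\rho\ge1$.

Fix an admissible vortex. In this section put $\rho_0=0$, $\rho_{N+1}=\infty$ and $\mathcal A_j=\{\rho_j\le|y|<\rho_{j+1}\}$. On each $\mathcal A_j$ the function $\Psi$ is strictly monotone in $\rho$. Let $\chi$ be a smooth radial function which is supported in $\overline{B_1}$ and constant near each of $\rho_1,\dots,\rho_N$. Then there are functions $F_{\chi,j}\in C^\infty(\R)$ such that
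\[
\chi=F_{\chi,j}(\Psi)\ \text{ on }\mathcal A_j\quad(0\le j\le N),
\]
\[
F_{\chi,j-1}=F_{\chi,j}=\chi(\rho_j)\ \text{ near }\Psi(\rho_j)\quad(1\le j\le N).
\]
Indeed, we take $\chi\circ\Psi^{-1}$ on $\Psi(\mathcal A_j)$ and extend it by a constant past each endpoint which corresponds to one of $\rho_1,\dots,\rho_N$. At the origin, $\chi$ and $\Psi$ are smooth functions of $\rho^2$, and $d\Psi/d(\rho^2)=-\omega(0)/4\ne0$. So $F_{\chi,0}$ extends smoothly past $\Psi(0)$.

For a function $u$ on $\overline{B_2}$ we define $F_\chi(u)=F_{\chi,j}(u)$ and $F'_\chi(u)=F'_{\chi,j}(u)$ on $\mathcal A_j$. If $\|u-\Psi\|_{L^\infty}$ is small, then $F_\chi(u)=\chi(\rho_j)$ in a fixed neighborhood of the circle $|y|=\rho_j$, for $1\le j\le N$. Therefore \emph{near every point, $F_\chi(u)$ is a fixed smooth function of $u$ alone}.

The potential $\PP=F_\omega'(\Psi)$ is smooth, radial and supported in $\overline{B_1}$. Write $\Delta_n=\partial_\rho^2+\rho^{-1}\partial_\rho-n^2\rho^{-2}$. Since $\omega'=\Delta_1v$ and $\omega'=\PP\Psi'$, we have
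\begin{equation}\label{mode1}
\Delta_1v+\PP v=0 .
\end{equation}
The solutions of
\begin{equation}\label{moden}
\Delta_n\phi+\PP\phi=0
\end{equation}
which are bounded near $0$ are the multiples of one solution asymptotic to $\rho^n$. We call an admissible vortex \emph{non-degenerate} if, for every integer $n\ge2$, equation \eqref{moden} has no non-zero solution bounded on $(0,\infty)$. Such a solution would be $O(\rho^n)$ at $0$ and a multiple of $\rho^{-n}$ for $\rho\ge1$.

\begin{lemma}\label{auto}
An admissible vortex with $N=0$ is non-degenerate.
\end{lemma}

\begin{proof}
Let $\phi$ be a bounded solution of \eqref{moden} with $n\ge2$. Then $f=\phi/v$ tends to zero at $0$ and at $\infty$. By \eqref{mode1}, $(\rho v^2f')'=(n^2-1)v^2f/\rho$. So $f$ has no positive maximum and no negative minimum, and $f=0$.
\end{proof}

\begin{lemma}\label{dense}
Non-degenerate admissible vortices are dense, for the norm of $L^p\times W^{1,p}$, in the set of all columnar vortices.
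\end{lemma}

\begin{proof}
We make four successive small changes. Write $\Gamma(\rho)=\int_{B_\rho}\omega=2\pi\rho v$.

\textbf{Step 1.} After a dilation which preserves $\kappa$ and a radial mollification, $\omega$ and $w$ are smooth and compactly supported in $B_{\bar\rho}$ for some $\bar\rho<1$.

\textbf{Step 2.} Take a radial $0\le\omega_0\in C_c^\infty(B_{\bar\rho})$ with $\omega_0(0)>0$ and $\int\omega_0=1$, and put $\Gamma_0(\rho)=\int_{B_\rho}\omega_0>0$. By Sard's theorem there are arbitrarily small $t$ such that $-t$ is a regular value of $\Gamma/\Gamma_0$ on $(0,\infty)$ and $\omega(0)+t\omega_0(0)\ne0$. Replace $\omega$ by $\frac\kappa{\kappa+t}(\omega+t\omega_0)$. Now $\omega(0)\neq0$, and the positive zeros of $\Gamma$ are simple. They lie in a compact subset of $(0,\bar\rho)$, so there are finitely many.

\textbf{Step 3.} Let $\eta_0\in C_c^\infty(-1,1)$ equal $1$ near $0$. For each zero $\rho_j$ and small $t>0$, put $\eta_j=\eta_0((\rho-\rho_j)/t)$ and replace $\Gamma$ and $w$ by
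\[
\Gamma+\eta_j\big(\pi\omega(\rho_j)(\rho^2-\rho_j^2)-\Gamma\big),\qquad w+\eta_j\big(w(\rho_j)-w\big).
\]
The first bracket vanishes to second order at $\rho_j$. Hence $\Gamma'$ and $\omega$ change by $O(t)$ uniformly, and the zeros of $\Gamma$ are unchanged. The change in $w$ is $O(t^{1/p})$ in $W^{1,p}$. The vortex is now admissible.

\textbf{Step 4.} Take $0\le\eta\in C_c^\infty(\bar\rho,1)$ with $\eta\not\equiv0$, and put $v_t=v+t\eta$. For small $|t|$ this defines an admissible vortex with circulation $\kappa$. Its potential $\PP_t$ equals $\PP$ outside $(\bar\rho,1)$. By \eqref{mode1} it equals $-t\Delta_1\eta/v_t$ on $(\bar\rho,1)$. These potentials are uniformly bounded. The maximum principle excludes bounded solutions when $n^2>\sup\rho^2|\PP_t|$, so only finitely many $n$ remain.

Fix such an $n\ge2$. Let $\phi_t\not\equiv0$ solve $\Delta_n\phi_t+\PP_t\phi_t=0$, be bounded near $0$, and be independent of $t$ on $(0,\bar\rho)$. For $\rho\ge1$ it has the form $a_n(t)\rho^n+\tilde a_n(t)\rho^{-n}$, with $a_n$ smooth. We claim that $a_n(t)\ne0$ for all small $t\neq0$. This is clear if $a_n(0)\ne0$. Otherwise we normalize so that $\phi_0=\rho^{-n}$ for $\rho\ge\bar\rho$. Integrating the derivative of $\rho(\phi_t'\phi_0-\phi_t\phi_0')$ over $(\bar\rho,1)$ gives
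\[
2n\,a_n(t)=t\int_{\bar\rho}^1\frac{\Delta_1\eta}{v_t}\,\phi_t\,\rho^{1-n}\,d\rho .
\]
On this interval $v=\kappa/(2\pi\rho)$. Since $\Delta_1\rho^{1-2n}=4n(n-1)\rho^{-1-2n}$, we find
\[
2n\,a_n'(0)=\frac{2\pi}\kappa\int(\Delta_1\eta)\,\rho^{1-2n}\,\rho\,d\rho=\frac{8\pi n(n-1)}{\kappa}\int\eta\,\rho^{-2n}\,d\rho\neq0 .
\]
The claim follows. Thus the vortex is non-degenerate for all small $t\ne0$.
\end{proof}

\subsection{The linearized problem}
Let $(\omega,w)$ be admissible and non-degenerate. Let $Z$ be the solution of $\Delta_0Z+\PP Z=0$ on $(0,\infty)$ which equals $1$ for $\rho\ge1$. Choose a radial bump function $\chi$, supported in a small annulus in $\{0<|y|<1\}$ on which $v$ and $Z$ do not vanish, so that
\begin{equation}\label{chi}
\int\chi Z\,dy\ne0 .
\end{equation}
Set $\mathcal X=\{u\in C^1(\overline{B_2}):u(0)=0,\ u\text{ is even in }y_2\}$.

\begin{lemma}\label{linear}
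The operator
\[
\mathcal T(\phi,c,\mu)=\Big(\phi-\KK_0f+cy_1,\ \int f\,dy,\ \int y_1f\,dy\Big),\qquad f=\PP\phi+\mu\chi,
\]
is an isomorphism of $\mathcal X\times\R^2$.
\end{lemma}

\begin{proof}
The operator is a compact perturbation of the identity, so it suffices to prove that it is injective. Let $\mathcal T(\phi,c,\mu)=0$, and extend $\phi$ to $\R^2$ as $\KK_0f-cy_1$. Then $\phi$ is smooth and $-\Delta\phi=\PP\phi+\mu\chi$. Since $\int f=0$,
\[
\phi=-cy_1+\text{const}+O(|y|^{-1})\quad\text{as }|y|\to\infty .
\]
Write $\phi=\sum_{n\ge0}\phi_n(\rho)\cos n\vartheta$ in polar coordinates $(\rho,\vartheta)$. For $n\ge2$, $\phi_n$ is a bounded solution of \eqref{moden}, so it vanishes.

By \eqref{mode1}, $\phi_1=t\Psi'$ for some $t\in\R$. This function decays, so $c=0$. Moreover,
\[
0=\int y_1f\,dy=t\int y_1\partial_1\omega\,dy=-t\kappa ,
\]
and hence $\phi_1=0$.

Finally, $\Delta_0\phi_0+\PP\phi_0=-\mu\chi$. Since $\phi_0(0)=0$ and $\chi$ vanishes near $0$, the function $\phi_0$ vanishes near $0$. Both $\phi_0$ and $Z$ are constant for $\rho\ge1$. Multiplying the equation by $\rho Z$ and integrating by parts gives $\mu\int\chi Z=0$. By \eqref{chi}, $\mu=0$, and then $\phi_0=0$.
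\end{proof}

\subsection{Existence for non-degenerate cores}

\begin{proposition}\label{exist}
The conclusion of Theorem \ref{thm3} holds for every non-degenerate admissible vortex.
\end{proposition}

\begin{proof}
\textbf{Step 1. The fixed point.} For $(u,c,\mu)$ in a small fixed ball $\mathcal U\subset\mathcal X\times\R^2$ centered at $z_0=(\Psi,0,0)$, define $\NN_0=F_\omega(u)+\mu F_\chi(u)$ and
\begin{equation}\label{N}
\NN_\ep=\frac J{b_*}\bigg[\NN_0+\frac{2h\ep\lambda}{\ell^2}\Big(\frac{\ell^4}{s^2}-1\Big)F_w(u)+\Big(\frac{\ell^2}s-1\Big)\Big(\lambda F_w(u)+\frac{hc}{r_*}\Big)\lambda F_w'(u)\bigg].
\end{equation}
The functions $J/b_*-1$, $\ell^2/s-1$ and $\ell^4/s^2-1$ are $O(\ep)$ in every $C^k(\overline{B_2})$. Each of $\ep$, $\ep\lambda$ and $\ep\lambda^2$ is at most $\delta$. Hence $\NN_\ep-\NN_0$ is $O(\delta)$ in $C^1(\mathcal U;C(\overline{B_2}))$. Define
\[
\mathcal F_\ep(u,c,\mu)=\Big(u-\KK_\ep\NN_\ep+c\,d_\ep,\ \int_{B_2}\NN_\ep\,dy-\kappa,\ \int_{B_2}y_1\NN_\ep\,dy\Big),
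\]
and define $\mathcal F_0$ in the same way with $\KK_0$, $\NN_0$ and $d_0=y_1$. These maps take values in $\mathcal X\times\R^2$, because $\GG$ commutes with $\theta\mapsto-\theta$. By \eqref{Kdiff},
\[
\|\mathcal F_\ep-\mathcal F_0\|_{C^1(\mathcal U)}\le C\delta .
\]
Also $\mathcal F_0(z_0)=0$ and $D\mathcal F_0(z_0)=\mathcal T$. So for small $\delta$ the map $z\mapsto z-\mathcal T^{-1}\mathcal F_\ep(z)$ has Lipschitz constant at most $1/2$ on a fixed smaller ball around $z_0$, and it moves $z_0$ by at most $C\delta$. Its fixed point is a zero $(u,c,\mu)$ of $\mathcal F_\ep$ with
\begin{equation}\label{close}
\|u-\Psi\|_{C^1(\overline{B_2})}+|c|+|\mu|\le C\delta .
\end{equation}

\textbf{Step 2. Support and regularity.} Put $\omega_\ep=\NN_\ep$ and $w_\ep=\lambda F_w(u)$. The functions $F_{\omega,N}$, $F_{w,N}$ and $F_{\chi,N}$ vanish on the half-line $\Psi(\{|y|\ge1\})$, and $|\Psi'|\ge|\kappa|/4\pi$ on $[1,2]$. By \eqref{close}, $\omega_\ep$ and $w_\ep$ vanish for $|y|\ge1+C\delta$. We take $\delta_0$ so small that $1+C\delta<3/2$, and extend both functions by zero.

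By \eqref{conformal}, $-\dv\big(\frac{b_*}b\nabla(u+cd_\ep)\big)=\omega_\ep$ in $B_2$. Therefore
\[
-\dv\Big(\frac{b_*}b\nabla(u-\Psi)\Big)=\omega_\ep-\omega+e_\ep,
\]
where $e_\ep=O(\delta)$ in every $C^k(\overline{B_2})$. Suppose that $u-\Psi=O(\delta)$ in $C^{k,1/2}$ on a disc containing $\overline{B_{3/2}}$. By \eqref{N}, the same holds for $\omega_\ep-\omega$. The Schauder estimates then give $u-\Psi=O(\delta)$ in $C^{k+2,1/2}$ on a slightly smaller disc. Starting from \eqref{close}, we conclude by induction that $u$, $\omega_\ep$ and $w_\ep$ are smooth and that the estimates of Theorem \ref{thm3} hold.

\textbf{Step 3. The Euler equations.} Define $\zeta$ and $V$ by \eqref{core}, and put $\alpha=c/(\ep\sigma)$. The last two components of $\mathcal F_\ep=0$ and evenness in $y_2$ give $\int\zeta\,dx=\kappa$ and $\int X\zeta\,dx=0$. The first component and \eqref{uep} give $u=u_\ep$. Hence
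\[
dV=V_\psi\,d\psi,\qquad\text{where }V_\psi=\frac{h\lambda}\ep F_w'(u),
\]
and the first equation of \eqref{system} holds. In the original variables, \eqref{N} reads
\[
\zeta=\frac{\NN_0}{\ep^2b_*}+2h^2V\Big(\frac1{s^2}-\frac1{\ell^4}\Big)+\widetilde VV_\psi\Big(\frac1s-\frac1{\ell^2}\Big).
\]
It follows that
\[
q\,d\psi-\frac{\widetilde V}s\,dV=\Big(\frac{\NN_0}{\ep^2b_*}-\frac{2h^2V}{\ell^4}-\frac{\widetilde VV_\psi}{\ell^2}\Big)d\psi .
\]
The bracket is compactly supported in the interior of $T_\ep$, and near every point it is a smooth function of $\psi$. So this one-form, extended by zero, is closed. Since $D$ is simply connected, it equals $-dH$ for a smooth function $H$. By Lemma \ref{reduce}, $(\zeta,V,\alpha)$ is a smooth $\ep$-vortex.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm3}}
Theorem \ref{thm3} follows from Lemma \ref{auto} and Proposition \ref{exist}.

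We turn to Theorem \ref{thm1}. By Lemma \ref{dense}, there are non-degenerate admissible vortices $(\omega^j,w^j)$ which converge to $(\omega,w)$ in $L^p\times W^{1,p}$. Choose $\delta_j\downarrow0$ so that, whenever $\delta\le\delta_j$ and $\lambda>0$, Proposition \ref{exist} applies to $(\omega^j,w^j)$ and gives a core supported in $\{|y|\le1+1/j\}$ with
\[
\|\omega_\ep-\omega^j\|_{L^p}+\|\lambda^{-1}w_\ep-w^j\|_{W^{1,p}}\le1/j .
\]
For small $\ep$, let $j(\ep)$ be the largest $j$ with $\ep(|\ln\ep|+\lambda_\ep^2)\le\delta_j$. Since $\ep\lambda_\ep^2\to0$, we have $j(\ep)\to\infty$. The $\ep$-vortices built from $(\omega^{j(\ep)},w^{j(\ep)})$ with $\lambda=\lambda_\ep$ have the required properties.

Conversely, assume \eqref{conv} with $w\not\equiv0$. Then Theorem \ref{thm2} applies, and
\[
M=\lambda_\ep^2\big(\|w\|_{L^2}^2+o(1)\big).
\]
This gives statement (2). Next, Lemma \ref{poho}(a) with $g=V^2$ and the field \eqref{Y} gives
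\[
\ep\alpha=\frac{\ep\int V^2\,Y\Phi\,dx}{\int V^2m\,dx}.
\]
By \eqref{Kdiff}, $\ep(Y\Phi)(\ep y)\to b_*\partial_1\Psi(y)$ uniformly on $\overline{B_2}$. Hence
\[
\ep\alpha\to\frac{b_*\int w^2\,\partial_1\Psi\,dy}{r_*\int w^2\,dy}=0,
\]
because $w$ and $\Psi$ are radial. By \eqref{equiv}, $\ep M\to0$, which is statement (1). \qed

\section{Restrictions on the limiting core}

\subsection{Vorticity of one sign}
We need a planar rigidity statement, for which we claim no novelty. For smooth vorticity and for patches it is due to G\'omez-Serrano, Park, Shi and Yao \cite{GPSY}; see \cite{FWXZ} for rough vorticity. We include a proof in $L^p$, which follows the isoperimetric argument of Lions \cite{Lio}.

\begin{lemma}\label{rigid}
Let $0\le\omega\in L^p(\R^2)$ be supported in $\overline{B_2}$, with $\int\omega=\kappa>0$ and $\int y\,\omega=0$. Let $\Psi=\KK_0\omega$ on $\R^2$. If $\omega\nabla\Psi$ is curl-free in the sense of distributions, then $\omega$ is radial.
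\end{lemma}

\begin{proof}
We have $\Psi\in W^{2,p}_{loc}\subset C^1$ and $\Psi\to-\infty$ at infinity. The critical values of a function in $W^{2,p}_{loc}(\R^2)$ with $p>2$ form a null set \cite{dP}. For a regular value $t$, the set $\{\Psi=t\}$ is a finite union of $C^1$ Jordan curves $\Sigma$. Since $\Psi$ is superharmonic, their interiors $O_\Sigma$ are the components of $\{\Psi>t\}$.

Write $\omega\nabla\Psi=\nabla\Pi$. In a rectangular $C^1$ chart having $\Psi$ as one coordinate, $\Pi$ depends only on $\Psi$, and hence so does $\omega$. Countably many such charts cover $\{\nabla\Psi\ne0\}$. Thus, for a.e.\ $t$, $\omega$ equals a constant $\omega_\Sigma$ almost everywhere on each component $\Sigma$ of $\{\Psi=t\}$. Also $\omega=-\Delta\Psi=0$ a.e.\ on $\{\nabla\Psi=0\}$. By the coarea formula, $I(t)=\int_{\{\Psi>t\}}\omega$ is absolutely continuous, and for a.e.\ $t$
\[
I(t)=\sum_\Sigma\int_\Sigma|\nabla\Psi|,\qquad -I'(t)=\sum_\Sigma\omega_\Sigma\int_\Sigma|\nabla\Psi|^{-1}.
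\]
Symmetrizing the kernel gives $-\int\omega\,y\cdot\nabla\Psi=\kappa^2/4\pi$. By the coarea formula and the divergence theorem, this integral also equals $2\int\sum_\Sigma\omega_\Sigma|O_\Sigma|\,dt$. The isoperimetric and Cauchy--Schwarz inequalities now yield
\[
\frac{\kappa^2}2=\int\sum_\Sigma4\pi\omega_\Sigma|O_\Sigma|\,dt\le\int\sum_\Sigma\omega_\Sigma\int_\Sigma|\nabla\Psi|\int_\Sigma|\nabla\Psi|^{-1}\,dt\le-\int II'\,dt=\frac{\kappa^2}2 .
\]
So equality holds throughout. For a.e.\ $t$ with $I'(t)\neq0$, the level set is therefore a single circle on which $|\nabla\Psi|$ is constant. Let $z(t)$ be its center.

The function $I_1(t)=\int_{\{\Psi>t\}}y\,\omega$ is absolutely continuous. For the values of $t$ just considered, the coarea formula gives $I_1'=zI'$, and Green's formula gives $I_1=\int_\Sigma y|\nabla\Psi|=zI$. For a.e.\ other $t$ we have $I'=0$ and $I_1'=0$. Hence $I_1/I$ is constant on the interval where $I>0$. Letting $t\to-\infty$ shows that the constant is $0$. So these circles are centered at the origin, and by the coarea formula the measure $\omega\,dy$ is invariant under rotations.
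\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(1)]
By \eqref{ulim}, $u_\ep\to\Psi$ in $C^1(\overline{B_2})$. Given $\Theta\in C_c^\infty(\R^2)$, apply \eqref{ident} to the field $Y=J^{-1}(\nabla^\perp\Theta)(X/\ep)\cdot\nabla_X$, which is divergence-free with respect to $dx$ and uniformly bounded. By Lemma \ref{bound}, the right-hand side is $O(M+\sqrt M)=o(1/\ep)$. The left-hand side is
\[
\frac1\ep\Big(\int\omega\,\nabla^\perp\Theta\cdot\nabla\Psi\,dy+o(1)\Big).
\]
Thus $\omega\nabla\Psi$ is curl-free, and Lemma \ref{rigid} applies to $\omega$ or to $-\omega$. Passing to the limit in $du_\ep\wedge d(\lambda_\ep^{-1}w_\ep)=0$ gives $v\,\partial_\vartheta w=0$, which is the second claim.
\end{proof}

\subsection{Stagnation circles}

\begin{proof}[Proof of Theorem \ref{thm4}(2)]
Here $M$ is bounded. So $\ep\alpha\to0$ and $u_\ep\to\Psi$ in $C^1(\overline{B_2})$, by \eqref{equiv} and \eqref{ulim}.

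\textbf{Step 1. A curve of stagnation points.} On a thin annulus around $|y|=\rho_0$, the derivative $\partial_\rho w_\ep$ has a fixed sign and is bounded away from zero, uniformly for small $\ep$. Fix a small $t_0>0$, and let $\mathcal A_\ep$ be the part of this annulus where $|w_\ep-w(\rho_0)|\le t_0$. Then $(w_\ep,\vartheta)$ are bi-Lipschitz coordinates on $\mathcal A_\ep$. The level sets of $w_\ep$ in $\mathcal A_\ep$ are Lipschitz graphs over the circle, uniformly close to those of $w$. By \eqref{system}, $d\psi\wedge dV=dH\wedge dV=0$. So the continuous functions $\psi$ and $H$ are constant on each of these curves.

As a function of $\rho$, $\Psi$ has a strict local extremum at $\rho_0$. Hence the corresponding extremum of $u_\ep$ over $\mathcal A_\ep$ is attained along a whole interior level curve, and this curve converges uniformly to the circle $|y|=\rho_0$. Let $O_\ep\subset T_\ep$ be the domain it bounds in the variable $X$. On $\partial O_\ep$ we have $\nabla\psi=0$, $H$ is constant, and $\widetilde V$ equals a constant $\widetilde V_0$ with $\ep\widetilde V_0/\ell\to w(\rho_0)$.

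\textbf{Step 2. Balance of forces on the inner tube.} Since $\LL(r^2/2)=-2h^4/s^2$, we have $q=\LL\psi-2h^2\widetilde V/s^2$. Evaluate the second equation of \eqref{system} on the field \eqref{Y} and integrate over $O_\ep$. The term with $H$ vanishes, and we obtain
\begin{equation}\label{inner}
\int_{O_\ep}\LL\psi\,Y\psi\,dx-2h^2\int_{O_\ep}\frac{\widetilde V\,Y\psi}{s^2}\,dx=\int_{O_\ep}\frac{(\widetilde V^2-\widetilde V_0^2)\,m}{s^2}\,dx .
\end{equation}
The right-hand side tends to $\frac{r_*}{h\ell}\int_{B_{\rho_0}}(w^2-w(\rho_0)^2)\,dy$. The second integral on the left tends to a multiple of $\int_{B_{\rho_0}}w\,\partial_1\Psi\,dy$, which is zero. In the first integral we use \eqref{conformal} and integrate by parts. There are no boundary terms, because $\nabla\psi=0$ on $\partial O_\ep$. By \eqref{nu},
\begin{align*}
\int_{O_\ep}\LL\psi\,Y\psi\,dx&=\int_{O_\ep}\Big(\frac1b\nabla_X\psi\cdot DY\,\nabla_X\psi-\frac12\dv_X\Big(\frac Yb\Big)|\nabla_X\psi|^2\Big)dX\\
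&=\Big(\frac{b'(r_*)}{2b_*^2}+O(\ep)\Big)\int_{O_\ep}|\nabla_X\psi|^2\,dX\ \longrightarrow\ \frac{r_*}{2h\ell}\int_{B_{\rho_0}}v^2\,dy .
\end{align*}
Thus \eqref{inner} gives \eqref{obst} in the limit. The left-hand side of \eqref{obst} is positive and independent of $w$, while the right-hand side is quadratic in $w$. So \eqref{obst} cannot hold for both $w$ and $2w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. Averkiou and M. Musso, Helical vortex filaments with compactly supported cross-sectional vorticity for the incompressible Euler equations in $\R^3$, arXiv:2511.12296.

\bibitem{AMY} A. Averkiou, M. Musso and F. Yu, Clustered vortex helices with compactly supported cross-sectional vorticity in the 3D Euler equations, arXiv:2604.09546.

\bibitem{CLQW} D. Cao, R. Li, G. Qin and J. Wan, Existence of helical symmetry vortex patch with small cross-section for the incompressible Euler equations in $\R^3$, \emph{J. Differential Equations} 418 (2025), 459--495.

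\bibitem{CW} D. Cao and J. Wan, Helical vortices with small cross-section for 3D incompressible Euler equation, \emph{J. Funct. Anal.} 284 (2023), 109836.

\bibitem{CW2} D. Cao and J. Wan, Structure of Green's function of elliptic equations and helical vortex patches for 3D incompressible Euler equations, \emph{Math. Ann.} 388 (2024), 2627--2669.

\bibitem{CZ} D. Cao and W. Zhan, On the steady axisymmetric vortex rings for 3-D incompressible Euler flows, arXiv:2009.13210.

\bibitem{DDMW} J. D\'avila, M. del Pino, M. Musso and J. Wei, Travelling helices and the vortex filament conjecture in the incompressible Euler equations, \emph{Calc. Var. Partial Differential Equations} 61 (2022), 119.

\bibitem{dP} L. De Pascale, The Morse--Sard theorem in Sobolev spaces, \emph{Indiana Univ. Math. J.} 50 (2001), 1371--1386.

\bibitem{DLM} M. Donati, C. Lacave and E. Miot, Dynamics of helical vortex filaments in non viscous incompressible flows, arXiv:2403.00389.

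\bibitem{EF} A. Enciso and A. J. Fern\'andez, A new approach to compactly supported stationary Euler flows, arXiv:2610.37251.

\bibitem{ET} B. Ettinger and E. S. Titi, Global existence and uniqueness of weak solutions of three-dimensional Euler equations with helical symmetry in the absence of vorticity stretching, \emph{SIAM J. Math. Anal.} 41 (2009), 269--296.

\bibitem{FWXZ} B. Fan, Y. Wang, C. Xie and W. Zhan, Rigidity of stationary and uniformly rotating planar Euler flows in the $C^1$ Yudovich class, arXiv:2609.30664.

\bibitem{Fr} L. E. Fraenkel, On steady vortex rings of small cross-section in an ideal fluid, \emph{Proc. Roy. Soc. London A} 316 (1970), 29--62.

\bibitem{FM} Y. Fukumoto and T. Miyazaki, Three-dimensional distortions of a vortex filament with axial velocity, \emph{J. Fluid Mech.} 222 (1991), 369--416.

\bibitem{Gar} P. R. Garabedian, \emph{Partial Differential Equations}, Wiley, New York, 1964.

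\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao, Symmetry in stationary and uniformly rotating solutions of active scalar equations, \emph{Duke Math. J.} 170 (2021), 2957--3038.

\bibitem{GZ} D. Guo and L. Zhao, Long time dynamics for helical vortex filament in Euler flows, arXiv:2403.09071.

\bibitem{Har} J. C. Hardin, The velocity field induced by a helical vortex filament, \emph{Phys. Fluids} 25 (1982), 1949--1952.

\bibitem{JS} R. L. Jerrard and C. Seis, On the vortex filament conjecture for Euler flows, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 135--172.

\bibitem{Lio} P.-L. Lions, Two geometrical properties of solutions of semilinear problems, \emph{Applicable Anal.} 12 (1981), 267--272.

\bibitem{MS} D. W. Moore and P. G. Saffman, The motion of a vortex filament with axial flow, \emph{Philos. Trans. Roy. Soc. London A} 272 (1972), 403--429.

\bibitem{PW} D. Peralta-Salas and J. Wan, Piecewise smooth stationary Euler flows with support in a neighborhood of a helix, arXiv:2607.16141.

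\bibitem{QW} G. Qin and J. Wan, On concentrated vortices of 3D incompressible Euler equations under helical symmetry: with swirl, arXiv:2412.10725.

\bibitem{RS} R.-O. Radu and N. Stevenson, Smooth and swirling steady vortex rings near the Hill--Norbury family, arXiv:2609.22513.

\bibitem{Tur} B. Turkington, Vortex rings with swirl: axisymmetric solutions of the Euler equations with nonzero helicity, \emph{SIAM J. Math. Anal.} 20 (1989), 57--73.

\bibitem{XDR} Y. Xu, I. Delbende and M. Rossi, Quasi-equilibrium states for helical vortices with swirl, \emph{J. Fluid Mech.} 944 (2022), A24.

\end{thebibliography}

\end{document}
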